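\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\sO}{\mathcal O}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathsf m}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\ev}{\on{ev}}
\newcommand{\ch}{\on{ch}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cor}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}

\title{A direct proof of the mirror theorem for multi-root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

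\begin{document}

\begin{abstract}
Let $X_{D,\vec r}$ be the multi-root stack of a smooth projective variety $X$ along a simple normal crossing divisor $D$ with nef components. Tseng and You showed that the extended and non-extended $I$-functions of $X_{D,\vec r}$ lie in its Lagrangian cone. We prove their theorem without any earlier mirror theorem and without quantum Riemann--Roch. The hypergeometric factors come from twisting a line bundle along the tails of a rational curve, and the theorem follows because a homogeneous linear differential equation with zero initial value has only the zero solution. The orders $r_i$ need not be coprime, and the extended data may lie in any twisted sectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Givental \cite{Givental} and Lian--Liu--Yau \cite{LLY}, genus zero Gromov--Witten invariants have been computed by exhibiting a hypergeometric series, the $I$-function, on the Lagrangian cone of the target. For root stacks this was done by Fan--Tseng--You \cite{FTY} when the divisor is smooth, and by Tseng--You \cite{TY} when it has simple normal crossings. Both papers obtain the hypergeometric factors from other mirror theorems. In this paper we obtain them directly from the geometry of rational curves.

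Throughout, $X$ is a smooth complex projective variety and $D=D_1+\cdots+D_n$ is a simple normal crossing divisor whose components are smooth, irreducible and nef. We fix positive integers $\vec r=(r_1,\ldots,r_n)$ and denote by
\[
\cX:=X_{D,\vec r}
\]
the smooth Deligne--Mumford stack obtained by taking the $r_i$-th root of $D_i$ for every $i$; see \cite{Cadman} and \cite[Section 2.1]{BC}.

\subsection{The mirror theorem}

We use the following convention everywhere: if $\nu<0$, a product over $0<a\leq\nu$ means the inverse of the product over $\nu<a\leq 0$, and a sum over $0<a\leq \nu$ means minus the sum over $\nu<a\leq 0$. For $\nu\in\mathbb Q$ with fractional part $\langle\nu\rangle$, put
\[
\Pi_\nu(y,z):=\prod_{0<a\leq\nu,\ \langle a\rangle=\langle\nu\rangle}(y+az).
\]
By \emph{extended data} we mean a finite list $S=(\vec a_1,\ldots,\vec a_s)$ of vectors in $(\mathbb Z_{\geq0})^n$. Given $\beta\in\on{NE}(X)$ and $k\in(\mathbb Z_{\geq0})^s$, set
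\begin{equation}\label{eqn:weights}
d_i:=D_i\cdot\beta,\qquad w_i:=\frac{d_i-(k_1\vec a_1+\cdots+k_s\vec a_s)_i}{r_i}.
\end{equation}
Write $J_X(t,z)=\sum_\beta J_{X,\beta}(t,z)Q^\beta$ for the $J$-function of $X$, where $t\in H^*(X)$. The $S$-extended $I$-function is
\begin{equation}\label{eqn:I}
I^S_{\cX}(Q,x,t,z):=\sum_{\beta,k}J_{X,\beta}(t,z)\,Q^\beta\frac{x^k}{z^{|k|}\,k!}\prod_{i=1}^n\frac{\Pi_{d_i}(D_i,z)}{\Pi_{w_i}(D_i/r_i,z)}\,\mathbf 1_{\langle-w_1\rangle,\ldots,\langle-w_n\rangle}.
\end{equation}

\begin{thm}\label{thm:main}
For all extended data $S$, the series $I^S_{\cX}$ lies in the Lagrangian cone $\mathcal L_{\cX}$.
\end{thm}

This contains both parts of \cite[Theorem 1.1]{TY}. The empty list gives the non-extended $I$-function. The extended $I$-function of \cite{TY} is the case where $S$ consists of the vectors $(0,\ldots,a_{ij},\ldots,0)$, with $a_{ij}$ in the $i$-th place. We do not need the assumption of \cite{TY} that the $r_i$ are pairwise coprime.

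The proof has three steps:
\begin{itemize}
\item We express the relevant invariants of $\cX$ as invariants of $X$ with an inserted characteristic class $\Omega$, which depends on a parameter $\lambda$ (Proposition \ref{prop:compare}).
\item We move the degree of a line bundle on a rational curve onto a single component, one tail at a time. This identifies $\log\Omega$ with the logarithm of the hypergeometric factor at $z=\psi$, up to terms from markings and nodes (Lemma \ref{lem:tail}).
\item This identity says that the difference between the two sides of the mirror theorem solves a homogeneous linear differential equation in $1/\lambda$. Its initial value is zero (Proposition \ref{prop:flow}).
\end{itemize}

\subsection{Relation to earlier work}

In \cite{TY}, the stack $\cX$ is realized as a complete intersection in a toric stack bundle, and two large theorems are then applied. One is the mirror theorem for toric stack bundles \cite{Brown}, \cite{JTY}. The other is the hypergeometric form of orbifold quantum Lefschetz \cite{Tseng}, \cite{CCIT}. Behind them lie a characterization of the cone by localization recursions, and orbifold quantum Riemann--Roch.

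For smooth $D$, a second route is indicated in \cite{FTY}. By \cite[Theorem 1.3]{FTY}, invariants of the root stack with ambient insertions are limits of twisted invariants of a root gerbe. These can be evaluated by combining \cite{AJT} with orbifold quantum Riemann--Roch and the theorem on twisted $I$-functions in \cite[Section 4]{CCIT}. This is the route closest to ours. Our first step is a version of that reduction, which we prove in full. Lemma \ref{lem:gerbe} is essentially due to Andreini--Jiang--Tseng \cite{AJT}. To allow non-ambient classes at the output marking we use sections vanishing at that marking, a device found for example in \cite{Coates}.

The simplification is Section \ref{sec:mirror}, which replaces all of the mirror theorems and quantum Riemann--Roch theorems just mentioned. It involves no sums over localization graphs, no quantization, no Bernoulli polynomials and no structure theory of the cone. The idea of differentiating a twisted theory with respect to its characteristic class comes from Coates--Givental \cite{CG}. Lemma \ref{lem:tail} is a genus zero substitute for the Grothendieck--Riemann--Roch formulas of \cite{CG}, \cite{Chiodo} and \cite{Tseng}. When $X$ is a point it is an additive form of a formula of Bayer--Cadman \cite{BC}, who also twist line bundles along tails.

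\section{Preliminary on twisted stable maps}

All curves have genus zero. Chow groups have rational coefficients, and the cohomology of a stack is identified with that of its coarse space. We use refined Gysin maps as in \cite[Chapter 6]{Fulton} and \cite{Vistoli}. The letter $\psi$ always refers to a cotangent line of the \emph{coarse} curve.

\subsection{Twisted curves}\label{sec:curves}

We refer to \cite{AV}, \cite{AGV} and \cite{Olsson}. In a family of twisted curves, a marking $p$ of order $\rho$ is a divisor which is a $\mu_\rho$-gerbe over the base. The bundle $\sO(p)$ has degree $1/\rho$, its age at $p$ is $\langle1/\rho\rangle$, and $c_1(\sO(p)|_p)=-\psi/\rho$. A line bundle on $p$ of age zero descends to the base. If the age is nonzero, its direct image vanishes. A node of order $\rho$ has local model $[\{uv=v_0\}/\mu_\rho]$, and the coarse node has smoothing parameter $v_0^\rho$. In particular the map $\mathfrak M^{\mathrm{tw}}\to\mathfrak M$ from twisted curves to prestable curves is flat.

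A line bundle on a genus zero twisted curve is determined by its degrees on the components and its ages at the markings and the branches of nodes. These data are subject to exactly two conditions. The two ages at a node add up to an integer, and the degree on a component is congruent modulo $\mathbb Z$ to the sum of the ages on it.

\subsection{The Lagrangian cone}

Let $\cK_{0,l+1}(\cX,\beta)$ be the stack of twisted stable maps, with markings $p_0,\ldots,p_l$ and without sections of the marking gerbes. Universal curves and maps are denoted by $\pi$ and $f$. Gromov--Witten invariants are integrals over $[\cK_{0,l+1}(\cX,\beta)]^{\vir}$. They agree with those of \cite{Tseng} and \cite{TY}, since the weighted virtual class used there pushes forward to this class.

Let $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ be dual bases of $H^*_{\on{CR}}(\cX)$ for the orbifold Poincar\'e pairing. A series \emph{lies in} $\mathcal L_\cX$ if it has the form
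\begin{equation}\label{eqn:cone}
z+\bt(z)+\sum_{\beta,l,\alpha}\frac{Q^\beta}{l!}\left\langle\frac{\phi_\alpha}{z-\psi},\bt(-\psi),\ldots,\bt(-\psi)\right\rangle^{\cX}_{0,l+1,\beta}\phi^\alpha .
\end{equation}
Here the \emph{input} $\bt$ is a power series in $(Q,x,t)$ without constant term, with coefficients in $H^*_{\on{CR}}(\cX)[z]$. As in \cite{TY}, the customary substitution $z\mapsto-z$ is understood. The $J$-function of $X$ is the series \eqref{eqn:cone} for the target $X$ and the input $t$. The coordinates of $t$ along odd classes are odd variables, so every term of every series below is even.

\subsection{Four standard facts}

We quote the following results.

\begin{enumerate}
\item[(F1)] \emph{The splitting axiom} \cite{Behrend}. Let $\iota:Z\to\bM_{0,l+1}(X,\beta)$ be the stack of stable maps with a chosen node. It is the disjoint union, over the stable splittings of the degree and the markings, of fiber products $\bM'\times_X\bM''$ of two spaces of stable maps. On each of them, the class $[Z]^{\vir}:=\iota^![\bM_{0,l+1}(X,\beta)]^{\vir}$ equals $\Delta_X^!([\bM']^{\vir}\times[\bM'']^{\vir})$. Here $\iota^!$ is the Gysin map for the gluing of prestable curves.

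\item[(F2)] \emph{Functoriality} (\cite{KKP}; for orbifolds, see the proof of \cite[Proposition 5.1]{CGIJJM}, which does not use properness). Let $\cY$ be a smooth Deligne--Mumford stack with quasi-projective coarse space, and let $\cY'$ be the zero locus of a transverse section of a vector bundle $U$. Suppose that $H^1(f^*U)=0$ for all genus zero twisted stable maps $f$ to $\cY$. Then $\cK(\cY')\subset\cK(\cY)$ is the zero locus of the induced section of $\pi_*f^*U$, and $[\cK(\cY')]^{\vir}=0^![\cK(\cY)]^{\vir}$.

\item[(F3)] \emph{Localization on a vector bundle} (a special case of \cite{GP}, \cite{CKL}). Let $\cY$ be the total space of a vector bundle $U$ on a smooth proper Deligne--Mumford stack $\cG$ with projective coarse space. Let $\mathbb C^*$ act on the fibers with positive weights. Then the equivariant class $[\cK(\cY)]^{\vir}$ is, after localization, the push-forward of $[\cK(\cG)]^{\vir}/e_{\mathbb C^*}(R\pi_*f^*U)$.

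\item[(F4)] \emph{Riemann--Roch for a divisor} (\cite[Section 15.2]{Fulton}, \cite{Toen}). Let $\iota$ be a finite unramified representable morphism of codimension one between smooth proper Deligne--Mumford stacks with projective coarse spaces. If $\delta$ is the first Chern class of its normal bundle, then $\ch(\iota_*K)=\iota_*\big(\frac{1-e^{-\delta}}{\delta}\ch K\big)$ for every $K$-theory class $K$.
\end{enumerate}

\section{From root stacks to root gerbes}

\subsection{A geometric construction}\label{sec:construction}

Let $L_i=\sO_X(D_i)$, with a section $\sigma_i$ defining $D_i$. Let $\cG\to X$ be the gerbe of line bundles $M_1,\ldots,M_n$ with isomorphisms $M_i^{r_i}\cong L_i$. Let $\cY\to\cG$ be the total space of $\bigoplus_iM_i$, with tautological sections $u_i$. By the definition of a root stack,
\begin{equation}\label{eqn:zero}
\cX=\{u_1^{r_1}=\sigma_1,\ \ldots,\ u_n^{r_n}=\sigma_n\}\subset\cY.
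\end{equation}
These equations are transverse, because $\cX$ is smooth of codimension $n$.

We label markings by monomials. A monomial $\m=Q^\beta x^kt^c$ in the formal variables has \emph{weights} $d_i(\m)$ and $w_i(\m)$, defined by \eqref{eqn:weights}. They are additive under multiplication of monomials. We attach to $\m$ the sector of $\cX$ on which $M_i$ has age $\langle-w_i(\m)\rangle$ for all $i$, and write $\mathbf 1_\m$ for its unit. The coarse space of this sector, which may be empty, and the order of its generic stabilizer are
\[
D_\m:=\bigcap_{i:\,w_i(\m)\notin\mathbb Z}D_i\subset X,\qquad r_\m:=\prod_{i:\,w_i(\m)\notin\mathbb Z}r_i .
\]
For an $H^*(X)$-valued series $F$, let $F_\m$ be its term containing $\m$, with the monomial included. Thus $F=\sum_\m F_\m$. We set
\[
\on{res}F:=\sum_\m F_\m|_{D_\m}\mathbf 1_\m .
\]

A \emph{type} is a tuple $\tau=(\beta;\m_1,\ldots,\m_l)$ of a curve class and monomials $\m_j\neq1$, with $\beta\neq0$ or $l\geq2$. For an $H^*(X)[z]$-valued series $\bt$ without constant term, put
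\[
|\tau|:=Q^\beta\m_1\cdots\m_l,\qquad \bM_\tau:=\bM_{0,l+1}(X,\beta),\qquad A_\tau(\bt):=\frac{Q^\beta}{l!}\prod_{j=1}^l\ev_j^*\bt_{\m_j}(-\psi_j).
\]
For each of the targets $\cX$, $\cY$ and $\cG$, let $\cK_\tau(-)\subset\cK_{0,l+1}(-,\beta)$ be the open and closed substack where $M_i$ has age $\langle-w_i(\m_j)\rangle$ at $p_j$, for all $i$ and all $j\geq1$. By Section \ref{sec:curves}, the age of $M_i$ at $p_0$ is then $\langle w_i(|\tau|)\rangle$.

The orbifold pairing between the sector of $\m$ and its inverse is $\frac1{r_\m}\int_{D_\m}$. Hence the point of $\mathcal L_\cX$ with input $\on{res}\bt$ is
\begin{equation}\label{eqn:cone2}
z+\on{res}\bt+\sum_\tau r_{|\tau|}\ev_{0*}\left(\frac{A_\tau(\bt)}{z-\psi_0}\cap[\cK_\tau(\cX)]^{\vir}\right)\mathbf 1_{|\tau|},
\end{equation}
where $\ev_0:\cK_\tau(\cX)\to D_{|\tau|}$. Only finitely many types contribute to each monomial.

We will also use an auxiliary embedding. Choose a very ample $H$ such that all $H\otimes L_i$ are very ample. These $n+1$ bundles embed $X$ in a product $\mathbf P$ of projective spaces. The $L_i$ extend to $\mathbf P$, so $\cG$ is the restriction of a root gerbe $\cG_{\mathbf P}$. The stacks of stable maps to $\mathbf P$ and to $\cG_{\mathbf P}$ are smooth over $\mathfrak M$ and $\mathfrak M^{\mathrm{tw}}$ respectively, since $H^1(f^*T_{\mathbf P})=0$.

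\begin{lemma}[cf.\ \cite{AJT}]\label{lem:gerbe}
The map $\varpi:\cK_\tau(\cG)\to\bM_\tau$ is a homeomorphism on coarse spaces, and
\[
\varpi_*[\cK_\tau(\cG)]^{\vir}=\frac1{r_1\cdots r_n}[\bM_\tau]^{\vir}.
\]
\end{lemma}

\begin{proof}
To lift a stable map $f$ is to give a twisted curve and roots $M_i$ of the $f^*L_i$. The degrees of $M_i$ on the components and its ages at $p_1,\ldots,p_l$ are prescribed. Going from the leaves of the dual tree towards $p_0$, we see that the conditions of Section \ref{sec:curves} have exactly one solution for the remaining ages. Representability forces the order of each special point to be the least common denominator of its $n$ ages. The isomorphisms $M_i^{r_i}\cong f^*L_i$ are unique up to rescaling $M_i$. So $f$ has exactly one lift up to isomorphism. As $\varpi$ is proper, the first claim follows.

Since $\cG\to X$ is \'etale, so is $\cK_\tau(\cG)\to\bM_\tau\times_{\mathfrak M}\mathfrak M^{\mathrm{tw}}$, and both relative obstruction theories are given by $R\pi_*f^*T_X$. Hence $\varpi$ is flat and $[\cK_\tau(\cG)]^{\vir}=\varpi^*[\bM_\tau]^{\vir}$, by flat base change for virtual classes \cite[Section 7]{BF}. Finally, $\varpi$ is a base change of the corresponding map for $\mathbf P$. That map is a $\prod_i\mu_{r_i}$-gerbe over the dense locus of smooth curves, so it has degree $1/(r_1\cdots r_n)$.
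\end{proof}

From now on we identify $H^*(\cK_\tau(\cG))$ with $H^*(\bM_\tau)$.

\subsection{Comparison of virtual classes}

For a line bundle $N$ on $\cG$, let
\[
N_\tau:=R\pi_*\big(f^*N(-p_0)\big)\in K^0(\cK_\tau(\cG)).
\]
Let $\be_\lambda$ be the multiplicative class whose value on a line bundle is $\lambda+c_1$. We define
\[
\Omega_\tau:=\prod_{i=1}^n\frac{\be_\lambda((L_i)_\tau)}{\be_{\lambda/r_i}((M_i)_\tau)}\in H^*(\bM_\tau)[\lambda,\lambda^{-1}].
\]

\begin{prop}[cf.\ {\cite[Theorem 1.3]{FTY}}]\label{prop:compare}
Let $\alpha\in H^*(\bM_\tau)$. Then the class $\ev_{0*}(\alpha\,\Omega_\tau\cap[\bM_\tau]^{\vir})$ belongs to $H^*(X)[\lambda]$. Its value at $\lambda=0$, restricted to $D_{|\tau|}$, is
\[
r_{|\tau|}\ev_{0*}\big(\alpha\cap[\cK_\tau(\cX)]^{\vir}\big)\in H^*(D_{|\tau|}).
\]
\end{prop}

\begin{proof}
Write $\cK=\cK_\tau(\cG)$ and $\Theta=\{i: w_i(|\tau|)\notin\mathbb Z\}$. As $L_i$ is nef, its pull-back to a coarse genus zero curve is globally generated and has no $H^1$. So $V:=\bigoplus_i\pi_*f^*L_i$ is a vector bundle on $\cK$, with a section $\sigma=(\sigma_i)$ and a subbundle
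\[
V':=\ker\Big(V\to\bigoplus_{i\in\Theta}\ev_0^*L_i\Big).
\]

The stack $\cK_\tau(\cY)$ is the cone over $\cK$ which parametrizes sections $u_i$ of the $f^*M_i$. For $i\in\Theta$ the age of $M_i$ at $p_0$ is nonzero, so $u_i$ vanishes along $p_0$. We obtain a map
\[
\chi:\cK_\tau(\cY)\to V',\qquad(u_i)\mapsto(u_i^{r_i}).
\]
It is $\mathbb C^*$-equivariant if $L_i$ has weight $\lambda$ and $M_i$ has weight $\lambda/r_i$, where $\lambda$ is $r_1\cdots r_n$ times the standard character. It is a map of positively graded cones, and set-theoretically only the zero section maps to the zero section. Hence $\chi$ is finite, by the graded Nakayama lemma.

By homotopy invariance, the equivariant class $\chi_*[\cK_\tau(\cY)]^{\vir}$ is the pull-back of a class $\xi\in A_*(\cK)[\lambda]$. Applying (F3) and restricting to the zero section of $V'$ gives
\begin{equation}\label{eqn:xi}
\xi=\frac{\be_\lambda(V')}{\prod_i\be_{\lambda/r_i}(R\pi_*f^*M_i)}\cap[\cK]^{\vir}=\Big(\prod_{i\notin\Theta}r_i\Big)\,\Omega_\tau\cap[\cK]^{\vir}.
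\end{equation}
For the second equality, note that $R\pi_*f^*M_i=(M_i)_\tau$ if $i\in\Theta$. If $i\notin\Theta$, the fibers at $p_0$ contribute the ratio of $\lambda+\ev_0^*D_i$ to $(\lambda+\ev_0^*D_i)/r_i$. By Lemma \ref{lem:gerbe},
\begin{equation}\label{eqn:xi2}
\Omega_\tau\cap[\bM_\tau]^{\vir}=r_{|\tau|}\,\varpi_*\xi,
\end{equation}
which is a polynomial in $\lambda$.

Now forget the torus action, and let $\xi_0=\xi|_{\lambda=0}$. Consider the regular embeddings $\eta:V'\hookrightarrow V$ and $\zeta:D_{|\tau|}\hookrightarrow X$, and the projection $\on{pr}:V\to\cK$. By \eqref{eqn:zero} and (F2), we have $[\cK_\tau(\cX)]^{\vir}=\sigma^![\cK_\tau(\cY)]^{\vir}$. The push-forward of this class to $\sigma^{-1}(V')=\ev_0^{-1}(D_{|\tau|})\subset\cK$ is therefore
\[
\sigma^!\chi_*[\cK_\tau(\cY)]^{\vir}=\sigma^!\eta^!\on{pr}^*\xi_0=\eta^!\sigma^!\on{pr}^*\xi_0=\eta^!\xi_0=\zeta^!\xi_0 .
\]
The last step holds because $\eta$ and $\zeta$ are both pull-backs, of codimension $|\Theta|$, of the zero section of $\bigoplus_{i\in\Theta}L_i$. Cap with $\alpha$, push forward to $D_{|\tau|}$, and use $\ev_{0*}\zeta^!=\zeta^*\ev_{0*}$ together with \eqref{eqn:xi2}.
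\end{proof}

\section{Proof of the mirror theorem}\label{sec:mirror}

\subsection{Twisting along tails}

A node $q$ cuts a curve of type $\tau$ into the \emph{body} $B$, which contains $p_0$, and the \emph{tail} $T$. The tail has a type $\tau''$, with $q$ as its zeroth marking. The body has a type $\tau'$, in which $q$ is labelled by the monomial $|\tau''|$. This labelling is compatible with lifting to $\cG$: the age of $M_i$ at $q$ is $\langle w_i(|\tau''|)\rangle$ on the tail, hence $\langle-w_i(|\tau''|)\rangle$ on the body. Let $\psi'$ and $\psi''$ be the cotangent classes at $q$ of the body and of the tail, and let $\iota:Z\to\bM_\tau$ be as in (F1). The exact sequences
\[
0\to f^*N|_T(-q)\to f^*N(-p_0)\to f^*N|_B(-p_0)\to0
\]
show that
\begin{equation}\label{eqn:split}
\iota^*\Omega_\tau=\Omega_{\tau'}\,\Omega_{\tau''}.
\end{equation}

A power series $\varphi$ defines an additive characteristic class, with value $\varphi(c_1)$ on a line bundle. We denote this class by $\varphi$ as well. The additive analogue of $\Pi_\nu$ is
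\[
\varphi_\nu(y,z):=\sum_{0<a\leq\nu,\ \langle a\rangle=\langle\nu\rangle}\varphi(y+az).
\]

\begin{lemma}\label{lem:tail}
Let $N=L_i$ or $N=M_i$. Let $\nu_0$, $\nu_j$ and $\nu_T$ be the weights of $|\tau|$, $\m_j$ and $|\tau''|$, using $d_i$ in the first case and $w_i$ in the second. Let $y_0$, $y_j$ and $y_q$ be the pull-backs of $c_1(N)$ at $p_0$, $p_j$ and $q$. Then, after capping with virtual classes,
\[
\varphi_{\nu_0}(y_0,\psi_0)=\varphi(N_\tau)+\sum_{j=1}^l\varphi_{\nu_j}(y_j,-\psi_j)+\iota_*\frac{\varphi_{\nu_T}(y_q,\psi'')-\varphi_{\nu_T}(y_q,-\psi')}{\psi'+\psi''}.
\]
\end{lemma}

\begin{proof}
By linearity and homogeneity it is enough to treat $\varphi=\exp$, that is, the Chern character. We write $h_\nu$ for $\varphi_\nu$ in this case. We have
\[
\nu_0=\deg f^*N+\sum_{j\geq1}\nu_j,\qquad\nu_T=\deg f^*N|_T+\sum_{p_j\in T}\nu_j,
\]
so the formula makes sense for maps to $\cG_{\mathbf P}$. It suffices to prove it there, and then to pull it back and cap with $[\bM_\tau]^{\vir}$. Thus we work over a smooth base with normal crossing boundary. We abbreviate $f^*N$ to $N$.

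\smallskip
\emph{Step 1: bundles concentrated on one component.} Consider a family of twisted curves with a marking $p$ of order $\rho$. Let $N'$ be a line bundle of degree $\nu$ on the component containing $p$, of degree zero on the other components, and of age zero at the other markings. Put $y=c_1(N'|_p)$. We claim that
\begin{equation}\label{eqn:jets}
\ch R\pi_*N'(-p)=h_\nu(y,\psi).
\end{equation}
By Section \ref{sec:curves}, $N'$ has age zero at the nodes and age $\langle\nu\rangle$ at $p$, and $N'(-\rho\nu p)$ is trivial on fibers. So $R\pi_*N'(-\rho\nu p-p)=0$. The successive quotients between $N'(-p)$ and $N'(-\rho\nu p-p)$ are the bundles $N'(-\rho ap)|_p$, for $a\in\frac1\rho\mathbb Z$ with $0<a\leq\nu$. Such a quotient contributes $e^{y+a\psi}$ if $\langle a\rangle=\langle\nu\rangle$, and zero otherwise. This proves \eqref{eqn:jets}.

We now twist $N$ until Step 1 applies with $p=p_0$, and record the changes in $\ch R\pi_*N(-p_0)$.

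\smallskip
\emph{Step 2: markings.} For each $j\geq1$, replace $N$ by $N(\rho_j\nu_jp_j)$, where $\rho_j$ is the order of $p_j$. The successive quotients $N(\rho_jap_j)|_{p_j}$ have first Chern class $y_j-a\psi_j$ and age $\langle a-\nu_j\rangle$. So the Chern character increases by $h_{\nu_j}(y_j,-\psi_j)$. The new bundle has age zero at $p_1,\ldots,p_l$, total degree $\nu_0$, and degree $\nu_T$ on each tail $T$. The classes $y_0$ and $y_q$ are unchanged.

\smallskip
\emph{Step 3: tails.} Define the \emph{size} of a tail to be its degree with respect to $\sO_{\mathbf P}(1,\ldots,1)$ plus the number of $p_j$ on it. Two tails of a curve are nested or disjoint. By stability, a tail strictly contained in another has smaller size. Let $\tilde\iota:\tilde Z\to\cK_\tau(\cG_{\mathbf P})$ be the normalization of the boundary divisor. We treat its connected components one by one, in order of increasing size.

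Fix such a component, with universal tail $T$ and node $q$ of order $\rho$, and write $\nu=\nu_T$ and $y=y_q$. Distinct tails of equal size are disjoint, so $T$ is a smooth divisor in the universal curve. We replace $N$ by $N(\rho\nu T)$. This moves degree $\nu$ across $q$. It makes the degree on $T$ zero and preserves the degree on every other tail. It does not alter $N$ near $p_0$, or near the nodes of the tails still to be treated. By induction, $N$ already has degree zero on all components of $T$ not containing $q$.

Let $\mathcal N$ be the normal bundle of $\tilde\iota$. The local model of the node gives
\[
\sO(T)|_T=\pi^*\mathcal N(-q),\qquad\delta:=c_1(\mathcal N)=-(\psi'+\psi'')/\rho .
\]
For each integer $b$, Step 1 applies to $N(bT)|_T$ and yields
\[
\ch R\pi_*\big(N(bT)|_T(-q)\big)=G_b:=h_{\nu-b/\rho}(y-b\psi'/\rho,\psi'').
\]
The quotient $N(bT)/N((b-1)T)$ is $\pi^*\mathcal N\otimes N((b-1)T)|_T(-q)$. By (F4), our twist therefore increases the Chern character by
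\begin{equation}\label{eqn:increase}
\tilde\iota_*\sum_{0<b\leq\rho\nu}\frac{e^\delta-1}{\delta}\,G_{b-1}.
\end{equation}

We evaluate this sum in the integral domain $\mathbb Q[\![y,\psi',\psi'']\!]$. Shifting the summation index in $G_{b-1}$ by $1/\rho$, we get
\[
e^\delta G_{b-1}=\sum_{\substack{-1/\rho<a\leq\nu-b/\rho\\ \langle a\rangle=\langle\nu-b/\rho\rangle}}e^{y-b\psi'/\rho+a\psi''}
=G_b+\begin{cases}e^{y-b\psi'/\rho}&\text{if }\langle b/\rho\rangle=\langle\nu\rangle,\\0&\text{otherwise.}\end{cases}
\]
Since $G_0=h_\nu(y,\psi'')$ and $G_{\rho\nu}=0$, the sum of the $(e^\delta-1)G_{b-1}$ telescopes to $h_\nu(y,-\psi')-h_\nu(y,\psi'')$. So \eqref{eqn:increase} equals
\[
\rho\,\tilde\iota_*\frac{h_\nu(y,\psi'')-h_\nu(y,-\psi')}{\psi'+\psi''}.
\]
Moreover $\rho\,\tilde\iota_*=\iota_*$ under our identification of cohomology rings, because the coarse smoothing parameter vanishes to order $\rho$ along $\tilde Z$.

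\smallskip
After all these twists, $N$ has degree zero on every tail. By Step 1, the Chern character has become $h_{\nu_0}(y_0,\psi_0)$. Adding up the changes gives the formula.
\end{proof}

\begin{ex}
The proof uses only the bundles $L_i$, so we may take $X$ to be a point. Let $\varphi(y)=y$. For $N=\sO$, with $\nu_1=1$ and $\nu_2=\cdots=\nu_l=0$, the lemma says that $\psi_0+\psi_1$ is the sum of the boundary divisors separating $p_0$ from $p_1$. For $\cG=B\mu_2$ and $N=M_1$, with $l=3$ and $\nu_1=\nu_2=\nu_3=-1/2$, it says that $c_1(N_\tau)=\psi_0/2$. With Lemma \ref{lem:gerbe}, this recovers the known degree $1/4$ of the Hodge bundle on the space of double covers with four branch points.
\end{ex}

\subsection{A linear differential equation}

For a monomial $\m$, set
\[
P_\m:=\prod_{i=1}^n\frac{\Pi_{d_i(\m)}(D_i+\lambda,z)}{\Pi_{w_i(\m)}((D_i+\lambda)/r_i,z)}.
\]
This is a polynomial in $\lambda$, $z$ and the $D_i$. Indeed, $d_i(\m)\geq0$ by nefness, and $1/\Pi_{w_i(\m)}$ is a polynomial if $w_i(\m)\leq0$. If $w_i(\m)>0$, the factors of the denominator are $(D_i+\lambda+bz)/r_i$, for distinct integers $b$ with $0<b\leq r_iw_i(\m)\leq d_i(\m)$. They cancel against the numerator.

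By the string equation,
\[
\mathsf J:=J_X(t+x_1+\cdots+x_s,z)=e^{(x_1+\cdots+x_s)/z}J_X(t,z).
\]
Let $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ denote the parts of a series with nonnegative and with negative powers of $z$. We define
\[
F:=\sum_\m P_\m\,\mathsf J_\m,\qquad\bt:=[F]_+-z .
\]
Comparing with \eqref{eqn:I}, we see that
\begin{equation}\label{eqn:IF}
I^S_\cX=\on{res}F|_{\lambda=0}.
\end{equation}
Given a class $\gamma_\tau$ on $\bM_\tau$ for each type $\tau$, write
\[
\langle\!\langle\gamma\rangle\!\rangle:=\sum_\tau\ev_{0*}\big(\gamma_\tau\,\Omega_\tau\,A_\tau(\bt)\cap[\bM_\tau]^{\vir}\big).
\]

\begin{prop}\label{prop:flow}
The series $F$ is equal to
\[
E:=z+\bt+\cor{\frac1{z-\psi_0}}.
\]
\end{prop}

\begin{proof}
We first normalize. The leading term of $P_\m$ in $\lambda$ is
\[
\kappa_\m:=\prod_i\lambda^{d_i(\m)}(\lambda/r_i)^{-\lceil w_i(\m)\rceil}.
\]
The degree zero part of the computation in Lemma \ref{lem:tail} shows that $N_\tau$ has rank $\lceil\nu_0\rceil-\sum_{j\geq1}\lceil\nu_j\rceil$. So the leading term of $\Omega_\tau$ is $\kappa_{|\tau|}/\prod_j\kappa_{\m_j}$. If we divide every $P_\m$ and every $\Omega_\tau$ by its leading term, then $F_\m$, $\bt_\m$ and $E_\m$ are all divided by $\kappa_\m$. We may therefore make this change. Now $P_\m$ and $\Omega_\tau$ are polynomials in $\epsilon:=1/\lambda$ with constant term $1$. At $\epsilon=0$ we have $F=\mathsf J=E$, by the definition of the $J$-function.

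We work with power series in $\epsilon$ and denote $\partial/\partial\epsilon$ by a dot. Put
\[
g_\m(z):=\dot P_\m/P_\m\in H^*(X)[z][\![\epsilon]\!],
\]
and let $g$ be the operator which multiplies the $\m$-term of a series by $g_\m(z)$. Then $g_1=0$, and
\[
\dot F=gF,\qquad\dot\bt=[gF]_+.
\]
Let $\Lambda(\mathbf v)$ be the derivative of $\langle\!\langle1/(z-\psi_0)\rangle\!\rangle$ with respect to $\bt$ in the direction $\mathbf v$. In other words, we replace one factor $\bt_{\m_j}(-\psi_j)$ of $A_\tau(\bt)$ by $\mathbf v_{\m_j}(-\psi_j)$, in all possible ways. By the chain rule,
\begin{equation}\label{eqn:Edot}
[\dot E]_-=\cor{\frac{\dot\Omega_\tau/\Omega_\tau}{z-\psi_0}}+\Lambda([gF]_+).
\end{equation}

Next we compute $gE$. Below, the coefficients of $g_\m$ are pulled back by evaluation at the relevant marking or node. Division with remainder by $z-\psi_0$ gives
\begin{equation}\label{eqn:gE}
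[gE]_+=g\bt+\cor{\frac{g_{|\tau|}(z)-g_{|\tau|}(\psi_0)}{z-\psi_0}},\qquad[gE]_-=\cor{\frac{g_{|\tau|}(\psi_0)}{z-\psi_0}}.
\end{equation}
Apply Lemma \ref{lem:tail} to each $L_i$ with $\varphi(y)=\partial_\epsilon\log(1+\epsilon y)$, and to each $M_i$ with $\varphi(y)=-\partial_\epsilon\log(1+\epsilon r_iy)$. The sum of these identities is
\[
g_{|\tau|}(\psi_0)=\frac{\dot\Omega_\tau}{\Omega_\tau}+\sum_{j=1}^lg_{\m_j}(-\psi_j)+\iota_*\frac{g_{|\tau''|}(\psi'')-g_{|\tau''|}(-\psi')}{\psi'+\psi''}.
\]
Substitute this into $[gE]_-$. The sum over $j$ contributes $\Lambda(g\bt)$. By (F1) and \eqref{eqn:split}, the boundary term factors into a body and a tail. If these carry $l'$ and $l''$ of the markings $p_1,\ldots,p_l$, then the choice of markings turns $1/l!$ into $1/(l'!\,l''!)$. Summing over the tails produces the insertion
\[
\cor{\frac{g_{|\tau|}(z)-g_{|\tau|}(\psi_0)}{z-\psi_0}}\bigg|_{z=-\psi'}
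\]
at the marking $q$ of the body, each term being inserted with its own monomial $|\tau''|$ as label. By \eqref{eqn:gE}, the boundary term thus contributes $\Lambda([gE]_+-g\bt)$. Altogether,
\begin{equation}\label{eqn:gEminus}
[gE]_-=\cor{\frac{\dot\Omega_\tau/\Omega_\tau}{z-\psi_0}}+\Lambda([gE]_+).
\end{equation}

The difference $W:=F-E$ contains only negative powers of $z$, so $\dot W=[gF]_--[\dot E]_-$. Equations \eqref{eqn:Edot} and \eqref{eqn:gEminus} now give
\[
\dot W=[gW]_--\Lambda([gW]_+).
\]
The right-hand side is $\mathbb C[\![\epsilon]\!]$-linear in $W$, and $W$ is divisible by $\epsilon$. If $W$ is divisible by $\epsilon^b$ with $b\geq1$, then so is $\dot W$, and hence $W$ is divisible by $\epsilon^{b+1}$. Therefore $W=0$.
\end{proof}

\subsection{The non-equivariant limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the unnormalized $P_\m$ and $\Omega_\tau$. Every term of $F$ and of $\bt$ is a polynomial in $\lambda$. By Proposition \ref{prop:compare}, we may set $\lambda=0$ in each summand of the identity $F=E$. Now apply $\on{res}$. The left-hand side becomes $I^S_\cX$, by \eqref{eqn:IF}. By Proposition \ref{prop:compare} again, the right-hand side becomes the series \eqref{eqn:cone2} for $\bt|_{\lambda=0}$. This is a point of $\mathcal L_\cX$.
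\end{proof}

\begin{rmk}
Nefness of the $D_i$ was used twice: to make $V$ and $V'$ vector bundles in Proposition \ref{prop:compare}, and to make $P_\m$ a polynomial. No relation among the $r_i$ was used.
\end{rmk}

\end{document}
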